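# Soundness and Summaries of Workflow Nets beyond Free Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study workflow nets that need not be free choice. The *defect* of a net is the number of different presets among its non-free choice transitions. We show that, for every fixed defect, soundness is decidable in polynomial time. No further assumption on the net is needed. For colored nets of size $n$ and defect $k$, we give a procedure running in time $2^{O(k)}n^{O(\log(k+2))}$ that decides whether the net is safe and sound and, if so, computes an expression for its input/output relation. Esparza and Hoffmann's polynomial summarization of free choice nets corresponds to $k=0$.

## 1 Introduction

Workflow nets [1] are the standard Petri net model of business processes. Their basic correctness property is *soundness*: every execution can be completed, and no task is useless. When tokens carry data, one also wants the *summary* of the workflow, the relation between its input and output values. Both questions suffer from state explosion, and soundness alone is EXPSPACE-complete [3].

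Free choice nets are the main exception. Their soundness can be decided in polynomial time [1,5]. Esparza and Hoffmann [6] showed that three data-preserving rules, called merge, iteration and shortcut, summarize every sound free choice net in polynomially many steps.

However, a single milestone or shared resource takes a net out of this class. On a sound net, the three rules never change the presets occurring in a non-free choice cluster, so one such cluster prevents a complete reduction. Of the 1958 industrial nets examined in [6], 572 are not free choice. Weakening the free choice condition throughout the net does not help, since soundness is PSPACE-complete for safe asymmetric choice nets [13].

In this paper we allow arbitrary violations of free choice and count them. The *defect* $k$ of a net is the number of different presets of its non-free choice transitions. The rest of the net may contain any amount of concurrency, choice and iteration, and may interact with these transitions in any way. We prove two main results.

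- For every fixed $k$, soundness of workflow nets of defect $k$ is decidable in polynomial time (Theorem 3). We do not assume that the net is safe, bounded, acyclic or decomposable into sequential components.
- In time $2^{O(k)}n^{O(\log(k+2))}$ one can decide whether a net is safe and sound and, if it is, compute a program for its summary (Theorem 4). The program uses union, composition and star, the operations underlying the rules of [6].

Both results rest on extensions of classical facts about free choice nets. Sound free choice nets are safe. We show that the number of tokens on a place of any sound net is bounded in terms of the defect alone (Theorem 2). A reachable marking of a sound free choice net is determined by the clusters it enables. We show that in any safe sound net at most $3^k$ reachable markings enable the same free choice clusters (Theorem 1).

*Other related work.* Polynomial soundness tests outside free choice are known for well-structured nets [1] and for acyclic weakly non-deterministic negotiations [7]. These classes restrict the whole model, whereas every net has a defect. The recent algorithms of [12,14] concern free choice nets. We know of no earlier polynomial algorithm for nets with a bounded number of unrestricted violations.

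Several of our tools are known. Lemma 3 is a form of the rank inequality of Colom, Campos and Silva [4] and Teruel and Silva [15]. The case $k=0$ of Theorem 1(a) is the lucency property [2,8], which is related to the blocking theorem of [10]. Giving priority to an enabled free choice cluster is an instance of Valmari's stubborn sets [16]. Lemma 7 is essentially the result of [6], and our proof follows the decomposition idea of [8]. We also use controlled bad sequences [9] and the halving argument familiar from Strahler numbers.

Section 2 defines nets, summaries and the defect. Section 3 studies the structure of sound nets. Section 4 gives two rules for reducing the state space, and Section 5 turns them into algorithms. Section 6 concludes. Complete proofs are in the appendix.

## 2 Workflow Nets and Their Defect

**Definition 1 (Workflow net [1]).** A *workflow net* $\mathcal W=(P,T,F,i,o)$ has finite disjoint sets $P$ of places and $T$ of transitions, arcs $F\subseteq(P\times T)\cup(T\times P)$, and two distinct places $i,o$. No arc enters $i$ or leaves $o$, and every node lies on a path from $i$ to $o$. Its size is $n=|P|+|T|+|F|$.

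Markings are vectors in $\mathbb N^P$, ordered componentwise. We identify a place, or a set of places, with its characteristic vector. The preset ${}^\bullet t$ and the postset $t^\bullet$ of a transition are nonempty. The transition is enabled at $M$ if $M\ge{}^\bullet t$, and firing it adds $\Delta(t)=t^\bullet-{}^\bullet t$. We extend $\Delta$ additively to sequences.

A marking is *reachable* if it can be reached from $i$. A net is *$b$-bounded* if no reachable marking has an entry above $b$, and *safe* if it is 1-bounded. A marking is *safe* if no marking reachable from it has an entry above 1. Every marking below a safe marking is safe.

**Definition 2 (Soundness [1]).** A workflow net is *sound* if $o$ can be reached from every reachable marking and every transition is enabled at some reachable marking.

It is well known that distinct reachable markings of a sound net are incomparable. Indeed, if $M$ and $M+L$ are reachable and $L\neq0$, then so is $o+L$. All markings reachable from $o+L$ have at least two tokens, which contradicts soundness. By Dickson's lemma, a sound net therefore has finitely many reachable markings.

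**Definition 3 (Clusters and defect).** The *clusters* are the connected components of the undirected graph on $P\cup T$ formed by the arcs from places to transitions. The cluster of a node $x$ is $[x]$. A cluster $c$ is *free choice* if each of its transitions has as preset the set ${}^\bullet c$ of all places of $c$. The *defect* of a net is
$$k=\bigl|\{{}^\bullet t : t\in T,\ [t]\text{ is not free choice}\}\bigr|.$$

The nets of defect 0 are exactly the free choice nets.

### 2.1 An insurance claim with a milestone

The following net is modelled on the complaint process of [1].

| Transition | Preset | Postset |
|---|---|---|
| register | $i$ | $p_1,p_2$ |
| answer, timeout | $p_1$ | $p_3$ |
| skip | $p_2$ | $p_6$ |
| require | $p_2$ | $p_4$ |
| process | $p_3,p_4$ | $p_3,p_5$ |
| redo | $p_5$ | $p_4$ |
| ok | $p_5$ | $p_6$ |
| archive | $p_3,p_6$ | $o$ |

Place $p_3$ holds a questionnaire. It is consulted whenever the claim is processed, and it is finally archived. The cluster $[p_3]$ is not free choice, and the defect is 2.

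### 2.2 Summaries and summary programs

A *colored* workflow net [6] assigns to each place $p$ a color set $C_p$, and to each transition a left-total relation
$$\lambda(t)\subseteq\prod_{p\in{}^\bullet t}C_p\times\prod_{p\in t^\bullet}C_p,$$
called its *transformer*. A firing sequence from a safe marking also has a transformer. To obtain it, *pad* each $\lambda(t)$ with the identity on the tokens that $t$ does not touch, and compose the results. The *summary* of a safe net is the union of the transformers of all sequences from $i$ to $o$.

A *summary program* is a straight-line program over relations. It starts from the $\lambda(t)$, identities and empty relations, and applies padding, union, composition and star. The programs we construct depend only on the uncolored net and are correct for every choice of colors and transformers. As in [6], running times count operations on transformers, and do not include the cost of evaluating them on a particular data domain.

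## 3 Structure of Sound Nets

We fix a set of free choice clusters other than $[o]$, and call these clusters and their nodes *internal*. All other nodes are *external*. Unless stated otherwise, every free choice cluster other than $[o]$ is internal.

The *degree* of an internal cluster $c$ at a marking $M$ is $\min_{p\in{}^\bullet c}M(p)$. The cluster is *enabled* if its degree is positive. A marking is *stable* if it enables no internal cluster.

**Definition 4 (Exit order).** An *exit order* is a numbering $c_1,\dots,c_m$ of the internal clusters, together with transitions $a_j\in c_j$, called *exits*, such that $a_j$ has no output place in $c_1,\dots,c_j$.

**Lemma 1.** *There is a polynomial algorithm that finds an exit order in every sound net.*

From now on we assume that an exit order is given. The *sweep* from $M$ fires $a_1$ as often as possible, then $a_2$, and so on. It ends in a stable marking $\nu(M)$.

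Let $V\subseteq\mathbb R^P$ be the span of all $\Delta(t)$, and let $U$ be the span of $\Delta(a_1),\dots,\Delta(a_m)$. The latter vectors are in triangular form, so they are linearly independent. The *class* of a marking $M$ is $M+U$. A sequence is *neutral* if its effect lies in $U$. We put $d=\dim V/U$.

**Lemma 2.** *Each class contains at most one stable marking. If all markings reachable from $M$ have entries at most $b$, then every sequence of exits enabled at $M$ has length at most $bm$.*

**Lemma 3 (cf. [4,15]).** *In a sound net of defect $k$ we have $d\le k$. If one free choice cluster is made external, then $d\le k+1$.*

The classes of the reachable markings thus lie in an affine space of small dimension. The next theorem turns this into two counting statements.

**Theorem 1.** *Let $\mathcal W$ be sound and $b$-bounded.*

*(a) For every assignment of degrees to the internal clusters, at most $(2b+1)^d$ reachable markings have these degrees.*

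*(b) Let $v_1,\dots,v_r\notin U$. If $M+\sum_{j\in I}v_j$ is a reachable marking for every $I\subseteq\{1,\dots,r\}$, then $r\le2bd$.*

*Proof Sketch.* Given markings with equal degrees, consider the first cluster on which they differ. The imbalance between two of its places yields a linear form that vanishes on $U$ and takes at most $2b+1$ values on these markings. Fixing its value lowers the dimension.

A sound net with few violations also cannot accumulate many tokens, however large its free choice part is.

**Theorem 2.** *There is a computable function $\beta$ such that every sound workflow net of defect $k$ is $\beta(k)$-bounded.*

*Proof Sketch.* We follow a run backwards from $o$ and measure its markings by a quantity that at most doubles its previous maximum in each step. The record values give pairwise incomparable stable markings. As long as their classes stay in one affine space, these markings can be compared using a number of coordinates that does not depend on the size of the net. Dickson's lemma then forces the space to grow, which can happen only $k$ times.

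## 4 Reduction rules

Let $\mathrm{Out}(M)$ be the set of stable markings that can be reached from $M$ by internal transitions. For safe $M$ and $Q\in\mathrm{Out}(M)$, let $S(M,Q)$ be the union of the transformers of all internal sequences from $M$ to $Q$.

We compute these objects on a reduced state space. Each of the following rules gives all outgoing edges of a marking $X$. Edge labels are padded as necessary, and are used only for safe markings.

*Expansion rule.* This rule resolves one choice and postpones everything concurrent with it.

> **Guard:** $X$ enables an internal cluster $c$.
>
> **Action:** For every transition $t\in c$, add an edge $X\to X+\Delta(t)$ with label $\lambda(t)$.

*Call rule.* This rule lets some of the tokens run on their own until they are stable.

> **Guard:** $L\le X$ is a marking that is not stable.
>
> **Action:** For every $Q\in\mathrm{Out}(L)$, add an edge $X\to X-L+Q$ with label $S(L,Q)$.

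A *plan* for $M$ is a finite graph generated from $M$ by applying one instance of one rule at every vertex that is not stable.

**Lemma 4.** *The stable vertices of a plan for $M$ are exactly the elements of $\mathrm{Out}(M)$. If $M$ is safe, then $S(M,Q)$ is the union, over all paths from $M$ to $Q$, of the composition of their labels.*

Kleene's algorithm expresses this union by a program of length polynomial in the size of the plan.

External transitions are handled by a second graph.

**Definition 5 (Skeleton).** The *skeleton* is generated from the vertices $\mathrm{Out}(i)$ as follows. For every vertex $Q$, every external transition $t$ enabled at $Q$, and every $Q'\in\mathrm{Out}(Q+\Delta(t))$, add an edge $Q\to Q'$ with label $\lambda(t)\cdot S(Q+\Delta(t),Q')$.

**Lemma 5.** *Let $\mathcal W$ be any workflow net with an exit order.*

*(a) The vertices of the skeleton are exactly the reachable stable markings.*

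*(b) $\mathcal W$ is sound iff every vertex has a path to $o$ and every external transition is enabled at some vertex.*

*(c) If $\mathcal W$ is safe, its summary is the union of the relations $S(i,Q)\cdot R$, where $Q\in\mathrm{Out}(i)$ and $R$ is the composition of the labels along a path from $Q$ to $o$.*

## 5 Reduction Procedure

The skeleton of a sound net is small, by Theorems 1 and 2. It remains to find small plans. We first identify the parts of the net whose choices do not affect the stable marking eventually reached.

**Definition 6 (Rigid marking).** A marking $M$ is *rigid* if every internal sequence enabled at $M$ is neutral. The *closure* $\mathrm{cl}(M)$ is the least set of internal clusters that contains a cluster $c$ whenever each place of $c$ is marked by $M$ or is an output of a transition in some cluster of the set.

By Lemma 2, a rigid marking satisfies $\mathrm{Out}(M)=\{\nu(M)\}$. The next lemma gives a polynomial test for rigidity.

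**Lemma 6.** *A marking $M$ is rigid iff all transitions in the clusters of $\mathrm{cl}(M)$ are neutral. In that case, $\mathrm{cl}(M)$ consists exactly of the internal clusters that can be enabled from $M$ by internal transitions.*

Our first strategy is simple. If $X$ enables a cluster $c$ such that ${}^\bullet c$ is rigid, call ${}^\bullet c$. Otherwise expand any enabled cluster. By Theorem 1(b), only boundedly many clusters are enabled when an expansion takes place. This gives our first main result.

**Theorem 3.** *There is a computable function $g$ such that soundness of workflow nets of size $n$ and defect $k$ is decidable in time $n^{g(k)}$.*

### 5.1 Safe nets and data

The function $g$ supplied by our proof is enormous. For safe nets we obtain a much better bound, and we also compute the summary. Rigid markings form the base case.

**Lemma 7 (cf. [6,8]).** *For a safe rigid marking $M$, a summary program for $S(M,\nu(M))$ can be constructed in polynomial time.*

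**Definition 7 (Width).** The *width* $w(M)$ is the largest $r$ such that some marking reached from $M$ by internal transitions enables $r$ non-neutral internal sequences, no two of which use a common cluster.

Width does not increase along internal sequences, and $w(M)=0$ iff $M$ is rigid. The key fact is that the two branches of a fork must share the available width. This holds even though both branches may use the tokens waiting elsewhere in the net.

**Lemma 8.** *If a safe marking $X$ enables exactly two internal clusters $c$ and $c'$, then*
$$w(X-{}^\bullet c)+w(X-{}^\bullet c')\le w(X).$$

After a linear-size transformation, we may assume that every transition has at most two output places. At a fork, Algorithm 1 calls one branch and suspends the other. It finds a branch of small width by trying both.

**Algorithm 1.** $\mathrm{Solve}(M,h)$ returns $\mathrm{Out}(M)$ or fails. All results, including failures, are memoized.

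1. If $M$ is rigid, return $\{\nu(M)\}$.
2. If $h=0$, fail.
3. Generate a plan from $M$, treating each new vertex $X$ as follows.
   - If $X$ has an entry above 1 or enables more than two internal clusters, fail.
   - If $X$ enables exactly one internal cluster, expand it.
   - If $X$ enables exactly two, $c$ and $c'$, run $\mathrm{Solve}(L,h-1)$ for $L=X-{}^\bullet c$ and for $L=X-{}^\bullet c'$. If both runs fail, fail. Otherwise apply the call rule with an $L$ whose run succeeded.
4. Return the stable vertices of the plan.

By Lemma 8, a recursion depth logarithmic in the width suffices. Hence only $O(\log(k+2))$ clusters are suspended at any time, and Theorem 1(a) bounds the number of markings visited.

**Theorem 4.** *Given a workflow net of size $n$ and defect $k$, one can decide in time $2^{O(k)}n^{O(\log(k+2))}$ whether it is safe and sound. If it is, a summary program for it can be constructed within the same bound.*

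### 5.2 Summarizing the example

In the net of Section 2.1, take register, answer, skip and ok as exits. The marking $i$ is not rigid, and expanding it gives $p_1+p_2$. The branch $p_1$ is rigid, and calling it gives $p_2+p_3$. One more expansion yields the stable markings $p_3+p_4$ and $p_3+p_6$. These two markings and $o$ are the vertices of the skeleton. Writing $t$ for the padded transformer of $t$, the summary is
$$\mathit{register}\cdot(\mathit{answer}\cup\mathit{timeout})\cdot\bigl(\mathit{skip}\cup\mathit{require}\cdot(\mathit{process}\cdot\mathit{redo})^*\cdot\mathit{process}\cdot\mathit{ok}\bigr)\cdot\mathit{archive}.$$

### 5.3 Dependence on the defect

The exponential factor in Theorem 4 is unlikely to be avoidable.

**Proposition 1.** *Unless the Exponential Time Hypothesis fails, soundness of safe acyclic workflow nets cannot be decided in time $2^{o(k)}n^{O(\log(k+2))}$.*

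## 6 Conclusion

We have shown that soundness remains polynomial in the presence of any fixed number of violations of free choice, and that the same holds for the summarization of safe nets. Our rules act on markings, so unlike those of [6] they do not rewrite the net locally. We have not implemented them.

Three questions remain open. The first is whether the exponent of $n$ can be made independent of $k$. The second is the true growth of the token bound $\beta$. The third is whether summaries can be computed efficiently for unsafe nets, where tokens of different colors can meet on a place.

## A Appendix

### A.1 Proofs of Section 3

**Proof of Lemma 1.** Repeatedly choose an unnumbered internal cluster with a transition that has no output in any unnumbered internal cluster. Give the cluster the largest unused number, and take that transition as its exit. If all clusters receive a number, we have an exit order.

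Otherwise let $R$ be the set of places of the remaining clusters. Every transition that consumes from $R$ also produces in $R$, so once $R$ is marked it stays marked. In a sound net some reachable marking marks $R$, because the transitions of these clusters can be enabled. Since $o\notin R$, that marking cannot reach $o$, a contradiction. ∎

We now introduce a family of linear forms on $\mathbb R^P$, which is used only in the proofs. Order the internal places by the numbers of their clusters, and put the external places last. Recursively, let $Y(p)$ be the set of all forms
$$y(v)=v(p)+\sum_{j:\ p\in a_j^\bullet}y_j(v)\qquad\text{with }y_j\in Y(c_j),$$
where $Y(c)=\bigcup_{q\in{}^\bullet c}Y(q)$. By the definition of an exit order, the recursion is well founded. All these sets are finite and nonempty.

**Lemma 9.** *Let $p$ be a place and $y\in Y(p)$.*

*(a) The form $y(v)-v(p)$ has nonnegative integer coefficients, and involves only places of internal clusters preceding $p$.*

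*(b) $y(\Delta(a_l))$ is $-1$ if $p\in c_l$, and $0$ otherwise.*

*(c) If $Q$ is stable, then $\min_{y'\in Y(p)}y'(Q)=Q(p)$, and $\min_{y'\in Y(c)}y'(Q)=0$ for every internal cluster $c$.*

*Proof.* We use induction along the order. Part (a) is immediate.

For (b), the induction hypothesis shows that the sum in the definition of $y$ contributes $-1$ if $p\in a_l^\bullet$, and $0$ otherwise. This cancels the token that $a_l$ produces on $p$, and leaves $-{}^\bullet a_l(p)$.

For (c), each summand $y_j(Q)$ has minimum $0$ by induction, which gives the first claim. The second follows because $Q$ leaves some place of $c$ empty. ∎

**Lemma 10.** *Let $\mathcal M$ be a set of at least two markings with entries at most $b$ and with the same degrees. There is a linear form $f$ with integer coefficients that vanishes on $U$ and satisfies*
$$0<\max_{\mathcal M}f-\min_{\mathcal M}f\le2b.$$

*Proof.* Suppose first that the markings do not all agree on the internal places. Let $c$ be the first cluster on which two of them differ. These two markings have the same minimum on ${}^\bullet c$, so their difference is not constant on ${}^\bullet c$. Hence there are $p,q\in{}^\bullet c$ such that $M(p)-M(q)$ is not constant on $\mathcal M$.

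Take $y\in Y(p)$ and $y'\in Y(q)$, and let $f=y-y'$. By Lemma 9(b), $f$ vanishes on $U$. By Lemma 9(a) and the choice of $c$, on $\mathcal M$ the value $f(M)$ differs by a constant from $M(p)-M(q)$, which lies in $[-b,b]$.

If the markings agree on all internal places, choose an external place $p$ on which they differ, and take any $f\in Y(p)$. The same argument applies with $M(p)$ in place of $M(p)-M(q)$. ∎

**Proof of Lemma 2.** Two distinct stable markings have the same degrees. By Lemma 10, some form vanishing on $U$ separates them, so their classes differ.

Now extend a sequence of exits from $M$ by a sweep. The result ends in a stable marking in the class of $M$, hence in $\nu(M)$. By linear independence, it fires each exit as often as the sweep from $M$ does. That sweep fires each exit at most $b$ times. ∎

**Proof of Lemma 3.** Let $s$ be the number of different presets in the net. Then $s=m+k$, or $s=m+k+1$ if one free choice cluster is made external. Since $\dim U=m$, it suffices to prove $\dim V\le s$.

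Fix weights $\omega\in\mathbb R_{>0}^T$. At a reachable marking $M\ne o$, choose an enabled transition $t$ with probability $\omega(t)/\omega_M$, where $\omega_M$ is the total weight of the enabled transitions. By soundness, this finite Markov chain, started at $i$, is absorbed in $o$. The expected number $e_M$ of visits to each reachable $M\ne o$ is finite and positive. The expected number of firings of $t$ is
$$x(t)=\omega(t)\,z({}^\bullet t),\qquad\text{where }z(R)=\sum_{M\ge R}e_M/\omega_M .$$
We have $z({}^\bullet t)>0$, since $t$ can be enabled. Moreover, $\sum_t x(t)\Delta(t)=o-i$.

The solutions $x$ of this last equation form an affine space $A$ of dimension $|T|-\dim V$, which does not depend on $\omega$. We have shown that the image of the smooth map
$$A\times\mathbb R_{>0}^s\to\mathbb R^T,\qquad(x,z)\mapsto\bigl(x(t)/z({}^\bullet t)\bigr)_{t\in T}$$
contains every $\omega\in\mathbb R_{>0}^T$. A smooth image of a manifold of dimension less than $|T|$ has measure zero. Therefore $|T|-\dim V+s\ge|T|$. ∎

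**Proof of Theorem 1.** (a) Let $\mathcal M$ be a nonempty set of reachable markings with the same degrees. Let $e$ be the dimension of the affine hull of their classes, so that $e\le d$. We show $|\mathcal M|\le(2b+1)^e$ by induction on $e$.

If $|\mathcal M|\ge2$, Lemma 10 gives a form that is not constant on this hull. In particular $e>0$. The values of the form divide $\mathcal M$ into at most $2b+1$ sets, and the hull of each has dimension less than $e$. The claim follows.

(b) The $v_j$ are integer vectors in $V$. Let $e\le d$ be the dimension of their span modulo $U$. We show $r\le2be$ by induction on $e$.

Assume $r\ge1$. The markings $Q_I=\nu(M+\sum_{j\in I}v_j)$ are reachable and stable, and they are not all equal. Let $f$ be the form that Lemma 10 gives for them. Since $f(Q_I)=f(M)+\sum_{j\in I}f(v_j)$, we obtain
$$0<\sum_j|f(v_j)|\le2b.$$
So at least one and at most $2b$ of the integers $f(v_j)$ are nonzero. Delete the corresponding vectors. The remaining ones lie in the kernel of $f$, so their span modulo $U$ has dimension less than $e$, and the induction hypothesis applies. ∎

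**Proof of Theorem 2.** Let $M$ be a reachable marking of a sound net of defect $k$, and let $\sigma$ lead from $M$ to $o$. We bound the entries of $M$ in five steps.

*(1) An exit order adapted to $\sigma$.* Start with any exit order. List first the internal clusters that do not occur in $\sigma$, keeping their relative order and their exits. Then list the other internal clusters in the order of their last occurrences in $\sigma$, and take the transition of the last occurrence as exit.

Every token that $\sigma$ puts on an internal place is consumed later in $\sigma$. Hence this is again an exit order. We use it from now on, and Lemma 3 gives $d\le k$ for it.

*(2) A measure.* For a marking $X$, let
$$\mu(X)=\max\{y(X):p\in P,\ y\in Y(p)\}.$$
The function $\mu$ is monotone and subadditive, and $X(p)\le\mu(X)$ for every $p$. It equals 1 on every nonempty set of external places.

If $y\in Y(c_j)$ and $q\in a_j^\bullet$, then $Y(q)$ contains a form that is at least $y$ on all markings. Repeating this step shows that the maximum is attained at an external place. By Lemma 9(b), $\mu(X)$ therefore depends only on the class of $X$.

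*(3) Growth of the measure.* Let $o=M_0,M_1,\dots,M_N=M$ be the markings along $\sigma$ in reverse order, and let $B_j=\max_{l\le j}\mu(M_l)$. Then $B_0=1$. We claim that $B_{j+1}\le2B_j$.

Let $t$ lead from $M_{j+1}$ to $M_j$. If $t$ is an exit, then $\mu(M_{j+1})=\mu(M_j)$. Otherwise, since $M_{j+1}\le M_j+{}^\bullet t$, it suffices to show $\mu({}^\bullet t)\le B_j$. If $t$ is external, then $\mu({}^\bullet t)=1$. If $t$ is internal, then the exit of its cluster occurs later in $\sigma$, so ${}^\bullet t\le M_l$ for some $l\le j$. This proves the claim.

Keep $M_0$ and those $M_j$ with $B_j>B_{j-1}$, and apply $\nu$ to them. We obtain reachable stable markings $Q_0,\dots,Q_r$ with
$$\mu(Q_l)\le2^l\qquad\text{and}\qquad\mu(M)\le\mu(Q_r).$$
Their measures increase strictly, so they are distinct, and hence pairwise incomparable. It remains to bound $r$.

*(4) Comparing stable markings.* Let $\Phi$ consist of the forms in $Y(p)$ for external $p$, and the differences $y-y'$ with $y,y'\in Y(c)$ for internal $c$. Every $\varphi\in\Phi$ vanishes on $U$. For every marking $X$, the value $\varphi(X)$ is an integer of absolute value at most $\mu(X)$.

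Write $x^+=\max(x,0)$. By Lemma 9(c), a stable marking $Q$ satisfies
$$Q(p)=\min_{y\in Y(p)}y(Q)^+$$
if $p$ is external, and
$$Q(p)=\min_{y\in Y(p)}\ \max_{y'\in Y(c)}\bigl(y(Q)-y'(Q)\bigr)^+$$
if $p$ lies in the internal cluster $c$. Hence, for stable $Q$ and $Q'$,
$$\varphi(Q)^+\le\varphi(Q')^+\text{ for all }\varphi\in\Phi\quad\Longrightarrow\quad Q\le Q'.\tag{$*$}$$

*(5) Bounding $r$.* Let $H_l$ be the affine hull of the classes of $Q_0,\dots,Q_l$. Its dimension is at most $k$. Suppose that $H_u=H_{u'}$ with $u\le u'$.

The restriction of a form $\varphi\in\Phi$ to $H_u$ is determined by its values at an affine basis chosen among the classes of $Q_0,\dots,Q_u$. So there are at most $\gamma=(2^{u+1}+1)^{k+1}$ different restrictions. For $u\le l\le u'$, list the positive parts of their values at $Q_l$ in a vector $v_l\in\mathbb N^\gamma$, filled up with zeros. The entries of $v_l$ are at most $2^l$. By $(*)$, there are no $l<l'$ with $v_l\le v_{l'}$.

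The sequences $v_u,v_{u+1},\dots$ in $\mathbb N^\gamma$ with these two properties form a finitely branching tree. By Dickson's lemma it has no infinite branch, so it is finite by König's lemma. The tree depends only on $k$ and $u$. Exploring it computes a number $D(k,u)$ with $u'\le D(k,u)$.

Put $r_0=0$ and $r_{j+1}=1+\max_{u\le r_j}D(k,u)$. By induction on $j$, the $j$-th growth of the hull, if there is one, occurs at an index at most $r_j$. The hull grows at most $k$ times, so $r<r_{k+1}$. We take $\beta(k)=2^{r_{k+1}}$. ∎

### A.2 Proofs of Section 4

**Lemma 11.** *Let $\sigma$ lead from $X$ to a stable marking, and let $X$ enable an internal cluster $c$. Then $\sigma$ contains a transition of $c$. Moving the first such occurrence to the front gives a firing sequence with the same final marking. If $X$ is safe, it also has the same transformer.*

*Proof.* The cluster $c$ is eventually disabled, and only its own transitions consume from ${}^\bullet c$. So $\sigma=\rho\,t\,\rho'$, where $t\in c$ and $\rho$ does not consume from ${}^\bullet c$. The transition $t$ is enabled throughout $\rho$, and its preset is disjoint from that of every transition $u$ in $\rho$. We can therefore swap it with these transitions one at a time.

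At each swap, $t$ and $u$ are both enabled and have disjoint presets. If $X$ is safe, neither produces on an input place of the other, and they have no common output place. They thus act on disjoint sets of places, and their padded transformers commute. ∎

**Proof of Lemma 4.** Every path of the plan represents internal sequences, and its label is a union of their transformers. For the converse, let an internal sequence $\sigma$ lead from a vertex $X$ to a stable marking $Q$. We show by induction on $|\sigma|$ that some path leads from $X$ to $Q$ and, in the safe case, has a label containing the transformer of $\sigma$.

If $X$ is stable, then $\sigma$ is empty. If $X$ is expanded at $c$, Lemma 11 moves a transition of $c$ to the front. We follow its edge and apply the induction hypothesis.

Suppose that $X$ calls $L$. Choose an internal cluster enabled at $L$, move its first transition in $\sigma$ to the front, and fire this transition from both $L$ and $X$. Repeat with the rest of the sequence until the marking reached from $L$ is stable. This produces a nonempty prefix leading from $L$ to some $Q'\in\mathrm{Out}(L)$. In the safe case its transformer is contained in the padded $S(L,Q')$. We follow the corresponding edge and apply the induction hypothesis. ∎

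**Proof of Lemma 5.** By repeated use of Lemma 11, every sequence ending in a stable marking can be rearranged so that external transitions fire only at stable markings. In a safe net this preserves the transformer. Cutting the sequence before each external transition proves (a) and (c). It also shows that one vertex can reach another in the net iff it can do so in the skeleton.

For (b), let the net be sound. Since $o$ is stable, every vertex has a path to $o$. An external transition is enabled at some reachable marking $M$. It is still enabled at the vertex $\nu(M)$, because exits do not consume from external places.

Conversely, assume the two conditions. Every reachable marking $M$ leads to $\nu(M)$, and from there to $o$. External transitions can be enabled by assumption. If a place of an internal cluster can be marked, then its token is consumed on the way to $o$, so all transitions of that cluster can be enabled. Induction along paths from $i$ now shows that every place can be marked and every transition can be enabled. ∎

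### A.3 Proofs of Section 5

**Proof of Lemma 6.** Let $E$ be the set of internal clusters that can be enabled from $M$ by internal transitions. Clearly $E\subseteq\mathrm{cl}(M)$, so the stated condition implies rigidity.

Let $M$ be rigid. Every transition of a cluster in $E$ is neutral, since its effect is the difference of the effects of two internal sequences from $M$. It remains to show $\mathrm{cl}(M)\subseteq E$.

Suppose that $c\notin E$ is internal, and that each place of $c$ is marked by $M$ or is an output of a transition of a cluster in $E$. Then each place of $c$ can be marked by an internal sequence from $M$, and no internal continuation removes that token. So each place of $c$ is marked in some element of $\mathrm{Out}(M)$. The only such element is $\nu(M)$, which therefore enables $c$. This contradicts its stability. ∎

**Proof of Theorem 3.** Run the algorithm of Lemma 1, and reject if it finds no exit order. Construct the skeleton, computing each set $\mathrm{Out}(M)$ with the strategy described before the theorem. Whenever this construction terminates, Lemmas 4 and 6 show that its result is correct, whether or not the net is sound. Lemma 5(b) then decides soundness.

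We bound the running time on sound nets. Let $b=\beta(k)$. All vertices of the plans are reachable markings. Consider a vertex $X$ that is stable or expanded, and let $e_1,\dots,e_r$ be the internal clusters it enables. No ${}^\bullet e_j$ is rigid, so each enables a non-neutral sequence $\tau_j$. Since $X\ge\sum_j{}^\bullet e_j$, the marking $X+\sum_{j\in I}\Delta(\tau_j)$ is reachable for every $I$. Theorem 1(b) gives $r\le2bk$.

There are thus at most $(bn+1)^{2bk}$ possible assignments of degrees for $X$. By Theorem 1(a), the number of stable or expanded vertices is at most
$$Z=(2b+1)^k(bn+1)^{2bk}.$$
Each has at most $n$ outgoing edges. Every other vertex has a single outgoing edge, which has the effect of a nonempty sequence of exits enabled there. By Lemma 2, a chain of such edges has length at most $bn$.

So each plan has $O(Zbn^2)$ vertices. The skeleton has at most $(2b+1)^k$ vertices, each requiring at most $n$ plans. This gives a computable time bound of the form $n^{g(k)}$. We reject any input on which the construction exceeds it. ∎

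**Proof of Lemma 7.** Let $c\in\mathrm{cl}(M)$. By Lemma 6, ${}^\bullet c$ lies below a marking reached from $M$ by internal transitions. Hence ${}^\bullet c$ is safe and rigid. Write $e\preceq c$ if $e\in\mathrm{cl}({}^\bullet c)$, that is, if internal transitions can enable $e$ from ${}^\bullet c$. This is a preorder on $\mathrm{cl}(M)$, computable in polynomial time. Let $\approx$ be its equivalence.

Suppose that $e\approx c$ and that ${}^\bullet c$ leads to ${}^\bullet e+L$. Then ${}^\bullet c$ leads to a marking at least ${}^\bullet c+L$, and hence to one at least ${}^\bullet c+2L$. Safety gives $L=0$.

We construct plans for the markings ${}^\bullet c$ in increasing order of $\preceq$. At a vertex of the form ${}^\bullet e$ with $e\approx c$, expand $e$. At any other vertex that is not stable, choose an enabled internal cluster $e$ and call ${}^\bullet e$. By the preceding paragraph, $e$ is strictly below $c$, so the label of this call has already been computed.

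The expansions contribute at most $n$ edges. Each call has one edge, and by Lemma 2 chains of calls have length at most $n$. So the plan has $O(n^2)$ vertices. By Lemma 4, Kleene's algorithm computes $S({}^\bullet c,\nu({}^\bullet c))$ with polynomially many additional instructions. Finally, a plan for $M$ consists of one chain of at most $n$ calls to such markings. ∎

**Proof of Lemma 8.** Write $X=Q+{}^\bullet c+{}^\bullet c'$. Since $X$ has entries at most 1, the marking $Q$ is stable. Put $X_1=Q+{}^\bullet c$ and $X_2=Q+{}^\bullet c'$.

We use the following observation. If a marking enables two sequences that use no common cluster, then it enables their concatenation, because they consume from disjoint sets of places.

We claim that no internal cluster can be enabled by internal transitions both from $X_1$ and from $X_2$. Otherwise choose internal sequences $\sigma_1,\sigma_2$ of minimal total length that lead from $X_1,X_2$ to markings $X_1',X_2'$ enabling a common internal cluster $e$. By minimality, the sequences use no common cluster. Both are enabled at $X$, so $\sigma_1\sigma_2$ leads from $X$ to
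$$X_1'+X_2'-Q.$$
Some place of $e$ is empty in $Q$, and this marking has at least two tokens on it. This contradicts safety and proves the claim.

Now let $\sigma_1$ and $\sigma_2$ lead from $X_1$ and $X_2$ to markings that witness their widths. By the claim and the observation, $\sigma_1\sigma_2$ is enabled at $X$, and it leads to a marking that enables both families of witnessing sequences. By the claim again, no two of these sequences use a common cluster. Hence $w(X)\ge w(X_1)+w(X_2)$. ∎

**Proof of Theorem 4.** We proceed in four steps.

*(1) Binary forks.* Let $t$ have outputs $p_1,\dots,p_r$ with $r>2$. Give it instead the outputs $p_1$ and a fresh place. The fresh place carries the tuple of colors for $p_2,\dots,p_r$, and a fresh transition distributes this tuple. Repeat until every transition has at most two outputs. The size grows linearly and the defect is unchanged.

Map each token on a fresh place to the tokens it stands for. This maps colored runs of the new net to colored runs of the old one. Conversely, the new net simulates every run of the old one, and each of its markings leads to its image by fresh transitions. Hence soundness and the summary are preserved. So is safety, since two tokens on a fresh place have an image with two tokens on an old place.

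Fresh transitions only regroup tuples. A summary program for the new net therefore gives one for the old net.

*(2) Success on safe sound nets.* Assume that the net is safe and sound. We allow one free choice cluster to be made external, so that $d\le k+1$. Let $h_0=\lceil\log_2(2k+3)\rceil$. We construct the skeleton using $\mathrm{Solve}(M,h_0)$, where $M=i$ or $M=Q+\Delta(t)$ for a stable $Q$.

Every marking encountered lies below a reachable marking, and so is safe. It also enables at most two internal clusters:

- Each initial argument, and each successor in an expansion, is a stable marking plus at most two tokens.
- Each recursive argument enables exactly one internal cluster.
- Each successor in a call is a stable marking plus the preset of the suspended cluster, and enables only that cluster.

Thus the first test in line 3 never causes a failure.

We show by induction on $h$ that $\mathrm{Solve}(M,h)$ succeeds whenever $w(M)<2^h$. If $h=0$, then $M$ is rigid. Otherwise every vertex $X$ of the plan satisfies $w(X)<2^h$. If $X$ enables two clusters, Lemma 8 shows that one of the two recursive arguments has width less than $2^{h-1}$, so its run succeeds.

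For a reachable $M$, any subset of the sequences witnessing $w(M)$ can be fired in succession. Theorem 1(b) gives $w(M)\le2(k+1)<2^{h_0}$. All top-level runs therefore succeed.

*(3) Running time.* Keep the assumptions of (2), and let $X$ be encountered at recursion depth $j\le h_0$. By induction on the execution,
$$X+\sum_{c\in B}{}^\bullet c$$
is reachable, where $B$ consists of the $j$ clusters suspended by the enclosing runs. These clusters are distinct by safety. The displayed marking enables exactly the internal clusters in $B$ and the at most two enabled by $X$.

There are at most $(n+1)^{h_0}$ choices for $B$, and at most $(n+1)^2$ for the other enabled clusters. In a safe net these choices determine all degrees. By Theorem 1(a), the number of markings encountered is at most
$$Z=3^{k+1}(n+1)^{h_0+2}.$$
With memoization there are at most $(h_0+1)Z$ runs of Solve, each with at most $Z$ vertices. The skeleton has at most $3^{k+1}$ vertices.

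We obtain the labels from Lemma 7 for rigid arguments, and from Lemma 4 and Kleene's algorithm for the other successful runs. Lemma 5(c) then gives the summary. The total time is polynomial in $Z$, that is, $2^{O(k)}n^{O(\log(k+2))}$.

*(4) Arbitrary inputs.* Construct the skeleton once with the default internal clusters. Then construct it once more for each of these clusters, with that cluster made external. Reject if any of these constructions finds no exit order, has a failing top-level run, or exceeds the time bound of (3).

By Lemmas 4 and 6, every set returned by Solve is correct, even if the net is unsafe or unsound. So all completed skeletons are correct. Accept iff the conditions of Lemma 5(b) hold and no vertex of any skeleton has an entry above 1.

Safe sound nets are accepted, and accepted nets are sound. Finally, suppose that a reachable marking $M$ has $M(p)\ge2$. In one of the constructions $p$ is external. There $\nu(M)(p)\ge2$, and $\nu(M)$ is a vertex by Lemma 5(a). So the net is rejected. ∎

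**Proof of Proposition 1.** Take a formula with $r$ clauses, each on three distinct variables. We construct a net as follows.

- One transition consumes from $i$ and marks a place for every variable of the formula.
- For each variable $x$ and truth value $v$, a transition consumes from the place of $x$ and marks a place $(x,C,v)$ for every clause $C$ containing $x$.
- For each clause $C$ and each of the eight assignments to its variables, a transition consumes from the three corresponding places. It marks $\mathit{true}_C$ or $\mathit{false}_C$, according to the value of $C$.
- Each of the places $\mathit{true}_C$ and $\mathit{false}_C$ has a transition to $\mathit{done}_C$. One transition consumes from all places $\mathit{done}_C$ and marks $o$.
- A last transition consumes from all places $\mathit{true}_C$ and marks $o$.

The net is safe and acyclic, and every reachable marking can reach $o$. Every transition except the last can be enabled. The last can be enabled iff the formula is satisfiable. So the net is sound iff the formula is satisfiable.

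The size and the defect of the net are $O(r)$. An algorithm with the stated running time would thus solve 3-SAT in time $2^{o(r)}$. By the sparsification lemma [11], this contradicts the Exponential Time Hypothesis. ∎
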